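\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{On Embeddedness and Uniqueness of Minimal Disks over a Notched
Polygon: An Elementary Proof of Rossman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a closed polygon in $\R^3$ lying over a convex polygon with
one triangular notch, and having a vertical edge over the tip of the notch.
Rossman gave conditions under which $\alpha$ spans only one least-area disk,
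and that disk is an embedded graph. We give a short proof of his theorem from
elementary function theory. It uses nothing about minimal surfaces at corners,
no theorem excluding branch points, and no embedding theorem. It applies to
every minimal disk spanning $\alpha$, whether or not it has least area.
\end{abstract}

\section{Introduction}

The classical Plateau problem asks for a disk of least area spanning a given
Jordan curve $\alpha\subset\R^3$. Let $D\subset\C$ be the closed unit disk. By
a {\em minimal disk spanning} $\alpha$ we mean a continuous map $h:D\to\R^3$
that takes $\partial D$ homeomorphically onto $\alpha$ and is harmonic and
conformal in $\Int(D)$. Branch points, that is, zeros of $dh$, are allowed;
they are isolated. We shall take two classical theorems for granted (see
\cite[\S7]{Os2}). The first is due to Douglas and Rad\'o.

\begin{theorem}\label{DR}
Every rectifiable Jordan curve in $\R^3$ is spanned by a minimal disk whose
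area is least among all disks spanning the curve.
\end{theorem}

Such a disk is called a {\em Douglas--Rad\'o solution}. The second theorem is
Schwarz's reflection principle.

\begin{theorem}\label{Schwarz}
If a minimal disk maps an open arc of $\partial D$ into a straight line, then
it extends across that arc as a harmonic conformal map, possibly with branch
points.
\end{theorem}

A Douglas--Rad\'o solution need be neither embedded nor unique. Rad\'o
\cite{Ra} showed that it is both when $\alpha$ projects one-to-one onto a convex
plane curve, and Meeks and Yau \cite{MeYa} showed that it is embedded when
$\alpha$ lies on the boundary of a convex body. Rossman \cite{Ro}, with a view
to constructing complete minimal surfaces with catenoid ends, proved
embeddedness and uniqueness for a class of polygons whose projection has a
reentrant corner (Theorem~\ref{main} below). There are general criteria for a
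harmonic map onto a nonconvex plane region to be one-to-one \cite{AlNe},
\cite{KADKLS}, but they assume that the map preserves orientation along the
nonconvex part of the boundary, and here that is not known in advance. We know
of no proof of Rossman's theorem other than the original one.

That proof studies the Gauss map on the closed disk. For this it relies on the
absence of interior and boundary branch points (\cite{Os1}, \cite{Gu},
\cite{GuLe}) and on the asymptotic behavior of minimal surfaces at corners
\cite[\S8.3]{DHKW}. It finds one omitted horizontal normal by analyzing nodal
graphs, first in the interior and then along the vertical edge. It ends with an
embedding theorem from \cite{MeYa} and two sliding arguments modeled on
\cite{Scn}.

We shall give a proof that needs none of these. The main observation is that
{\em one should tilt the omitted normal}. A slightly tilted linear function is
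strictly monotone on the vertical edge too, and has just one local maximum and
one local minimum on $\alpha$. This is an open condition, so the Gauss map omits
an open set, and is a {\em bounded} holomorphic function in a suitable
coordinate. The maximum principle for bounded functions ignores finitely many
boundary points, so the corners never have to be examined. What is needed on
the open edges can be read from the Poisson formula.

The plan of confining the Gauss image to a hemisphere by means of its boundary
values, an omitted value and connectedness is Rossman's, as is the horizontal
direction that we tilt. The other tools are classical. Lemma~\ref{rado} is a
case of Rad\'o's lemma (\cite{Ra}; see \cite{HMW} for a general theory),
Lemma~\ref{hull} combines Lindel\"of's maximum principle with Runge's device of
moving a pole, and Step 4 is the usual proof of Nitsche's general maximum
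principle \cite{Ni}. We include their proofs.

\section{The Main Result}

Let $\mathcal P(x_1,x_2,x_3)=(x_1,x_2,0)$. The hypotheses below are those of
\cite[Theorem 2.1]{Ro}.

\begin{theorem}\label{main}
Let $\alpha\subset\R^3$ be a polygonal Jordan curve with consecutive edges
$\ell_1,\dots,\ell_m$, and let $P\subset\{x_3=0\}$ be the closed region bounded
by a simple polygon with consecutive edges $\rho_1,\dots,\rho_{m-1}$. Assume
that
\begin{enumerate}
\item $\ell_m$ is vertical, and no other edge of $\alpha$ is;
\item $\ell_{m-1}\subset\{x_3=a\}$ and $\ell_1\subset\{x_3=b\}$ for some
$a,b\in\R$, and $\alpha$ lies in the closed slab between these planes;
\item $\partial\Conv(P)\cap\partial P=\rho_2\cup\dots\cup\rho_{m-2}$, where
$\Conv(P)$ is the convex hull of $P$;
\item $\mathcal P$ maps $\ell_i$ bijectively onto $\rho_i$ for $i<m$, and maps
$\ell_m$ to the point $\rho_{m-1}\cap\rho_1$.
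\end{enumerate}
Then, up to reparametrization, exactly one minimal disk $h$ spans $\alpha$. The
map $h$ is one-to-one on $D$, is an immersion on $\Int(D)$, and maps $\Int(D)$
onto a smooth graph over $\Int(P)$. In particular, the Douglas--Rad\'o solution
for $\alpha$ is unique and embedded, with interior a graph over $\Int(P)$.
\end{theorem}

\begin{example}
The hexagon with consecutive vertices
\[
(0,0,0),\ (1,1,0),\ (-1,1,0),\ (-1,-1,1),\ (1,-1,1),\ (0,0,1)
\]
satisfies the hypotheses (compare \cite[Example 2.1]{Ro}). The function
$x_1+2x_2$ is constant on its vertical edge. The tilted function
$x_1+2x_2-x_3$ takes the values $0,3,1,-4,-2,-1$ at the vertices. So it has just
one local maximum and one local minimum on the hexagon, and so does every
nearby linear function.
\end{example}

The proof uses two lemmas about functions on the disk.

\begin{lemma}\label{rado}
Let $\phi$ be continuous on $D$ and harmonic in $\Int(D)$. Suppose that, for
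some distinct $A,B\in\partial D$, $\phi$ is strictly increasing along both arcs
of $\partial D$ from $A$ to $B$. Then $\phi$ has no critical point in
$\Int(D)$.
\end{lemma}

\begin{proof}
Identify $D\setminus\{A,B\}$ conformally with the strip
$\{(s,t):0\le t\le1\}$, with $A$ at $s=-\infty$ and $B$ at $s=+\infty$. For
$\lambda>0$, the harmonic function $\phi(s+\lambda,t)-\phi(s,t)$ is positive on
both boundary lines and tends to $0$ at both ends, so it is nonnegative. Hence
$\phi_s\ge0$. Since $\phi_s$ is harmonic and not identically zero, $\phi_s>0$
in the open strip.
\end{proof}

\begin{lemma}\label{hull}
Let $E\subset\C$ be compact, with $\C\setminus E$ connected. Let $g$ be a
bounded holomorphic function on $\Int(D)$ that extends continuously to all but
finitely many points of $\partial D$, with boundary values in $E$. Then
$g(\Int(D))\subset E$.
\end{lemma}

\begin{proof}
Let $W$ be the set of points of $\C\setminus E$ at positive distance from
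$g(\Int(D))$. It is open, and it is nonempty because $g$ is bounded. For
$w\in W$ the function $1/(g-w)$ is bounded. The maximum principle, which for
bounded functions allows finitely many exceptional boundary points, gives
\[
|g-w|\ge\dist(w,E)\quad\text{in }\Int(D).
\]
This inequality persists under limits in $w$, so $W$ is closed in
$\C\setminus E$. Hence $W=\C\setminus E$.
\end{proof}

Let $G$ denote the Gauss map of a minimal disk $h$. In polar coordinates on
$D$, it is the unit vector in the direction of $h_r\times h_\theta$. Recall that
$G$ extends across branch points, and that its composition with a suitably
oriented stereographic projection, from any point of $S^2$, is meromorphic
\cite[\S8]{Os2}. In particular, $G$ is either constant or an open map.

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=(h_1,h_2,h_3)$ be any minimal disk spanning $\alpha$; there is one by
Theorem~\ref{DR}. Put $f=\mathcal P\circ h$ and $e_3=(0,0,1)$, and name three
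vertices of $P$:
\[
o=\rho_{m-1}\cap\rho_1,\qquad p=\rho_1\cap\rho_2,\qquad
q=\rho_{m-2}\cap\rho_{m-1}.
\]
Orient $\alpha$ and $\partial P$ by the order of their edges, and let $\tau_i$
be the unit direction of $\ell_i$. After reflecting in coordinate planes, and
replacing $h(z)$ by $h(\bar z)$ if necessary, we may assume that $\partial P$
runs counterclockwise, that $\tau_m=-e_3$ (so $a>b$), and that
$h:\partial D\to\alpha$ preserves orientation. Let $I_i$ be the arc
$\partial D\cap h^{-1}(\ell_i)$ without its endpoints. By
Theorem~\ref{Schwarz}, $h$ and $G$ extend analytically across each $I_i$.

Say that a set is {\em left of} $\rho_i$ if it lies in the closed half-plane to
the left of the oriented line through $\rho_i$. By condition 3, $P$ is left of
$\rho_i$ for $2\le i\le m-2$. Also by condition 3, the interior angles of $P$
at $p$ and $q$ are at most $\pi$, so $\rho_2$ is left of $\rho_1$, and
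$\rho_{m-2}$ is left of $\rho_{m-1}$.

There are four steps.

\step{1}{For some $\kappa\in(0,1)$, $G$ maps every $I_i$ into the compact set
\[
K=\{x\in S^2: x_3\ge0\}\ \cup\
\{x\in S^2: x_3\ge-\kappa,\ (x\cdot\tau_1)(x\cdot\tau_{m-1})=0\}.
\]}

Fix $i$ and a point $y\in\ell_i$, and put $F=\tau_i\times(h-y)$. This harmonic
map vanishes on $I_i$. By continuity, we need only consider points
$\zeta\in I_i$ that are not branch points. There $h_\theta$ is a positive
multiple of $\tau_i$, so $G(\zeta)$ is perpendicular to $\tau_i$ and is a
positive multiple of $V=h_r\times\tau_i=-F_r$. The Poisson formula gives
\begin{equation}\label{poisson}
V(\zeta)=\lim_{r\uparrow1}\frac{F(r\zeta)}{1-r}
=\frac1\pi\int_{\partial D\setminus I_i}\frac{F(\xi)}{|\xi-\zeta|^2}\,|d\xi|.
\end{equation}
If $i=m$, the third component $F_3$ is identically zero. If $i<m$, then
$F_3(\xi)\ge0$ whenever $f(\xi)$ is left of $\rho_i$. So (\ref{poisson}) gives
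$G_3\ge0$ on $I_m$ and on $I_2,\dots,I_{m-2}$.

Now let $i=1$. Then $F_3\ge0$ on the two adjacent arcs $I_m$ and $I_2$, while
$I_3,\dots,I_{m-1}$ are at positive distance from $I_1$. Hence $V_3\ge-C$ on
$I_1$ for some constant $C>0$. Since $\tau_1$ is horizontal, the horizontal part
of $F$ is $(h_3-b)\,\tau_1\times e_3$, and $h_3-b$ does not change sign on
$\partial D$, by condition 2. As $|\xi-\zeta|\le2$, the horizontal part of $V$
has length at least
\[
c=\frac1{4\pi}\int_{\partial D}|h_3-b|\,|d\xi|>0 .
\]
Therefore $G_3\ge-C/\sqrt{C^2+c^2}>-1$ on $I_1$. The case $i=m-1$ is the same,
with adjacent arcs $I_{m-2}$ and $I_m$, and with $a$ in place of $b$.

\step{2}{$h$ is an immersion on $\Int(D)$, and $G(\Int(D))$ omits a nonempty
open set $U\subset S^2\cap\{x_3<0\}$.}

The edges $\rho_1$ and $\rho_{m-1}$ leave $o$ in different directions, so there
is a horizontal vector $v$, perpendicular to no $\rho_i$, with
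$v\cdot q<v\cdot o<v\cdot p$. By condition 3, the arc
$\rho_2\cup\dots\cup\rho_{m-2}$ contains every extreme point of $\Conv(P)$, so
together with the segment from $q$ to $p$ it forms the convex polygon
$\partial\Conv(P)$. On a convex polygon, the edges along which a linear
function decreases are consecutive, and $v\cdot x$ increases from $q$ to $p$.
Hence there are $2\le j\le k\le m-2$ such that $v\cdot\tau_i<0$ for
$j\le i\le k$, and $v\cdot\tau_i>0$ for all other $i<m$. Also
$v\cdot\tau_m=0$. Consider the open set
\[
U=\{n\in S^2:\ n\cdot\tau_i<0\text{ for }j\le i\le k,\quad
n\cdot\tau_i>0\text{ for all other }i\le m\}.
\]
It contains the direction of $v+\epsilon\tau_m$ for small $\epsilon>0$, and it
lies in $\{x_3<0\}$ because $\tau_m=-e_3$. For each $n\in U$,
Lemma~\ref{rado} applies to $\phi=n\cdot h$. Thus $n\cdot dh\ne0$ at every point
of $\Int(D)$, which means that $dh\neq0$ and $G\ne\pm n$ there.

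\step{3}{$h$ is one-to-one on $D$, and $h(\Int(D))$ is a smooth graph over
$\Int(P)$.}

The set $K$ is the closed upper hemisphere together with at most four arcs of
meridians, which descend from the equator and stop short of the south pole.
Thus $S^2\setminus K$ is connected, the interior of $K$ is the open upper
hemisphere, and $U\setminus K\ne\emptyset$. Project stereographically from a
point of $U\setminus K$. Then $K$ becomes a compact subset of $\C$ with
connected complement, and by Step 2, $G$ becomes a bounded holomorphic
function. Step 1 and Lemma~\ref{hull} give $G(\Int(D))\subset K$. Since
$\alpha$ is not planar, $G$ is nonconstant, hence open. So $G_3>0$ in
$\Int(D)$; that is, $f$ has positive Jacobian there.

Consequently the number of $f$-preimages of a point $x\notin\partial P$ of the
plane equals the winding number of $f|_{\partial D}$ about $x$. By condition 4,
this is $1$ for $x\in\Int(P)$ and $0$ for $x\notin P$. The set $f(\Int(D))$ is
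therefore contained in $P$ and, being open, in $\Int(P)$. Hence
$f:\Int(D)\to\Int(P)$ is a diffeomorphism, and $h(\Int(D))$ is the graph of
$u=h_3\circ f^{-1}$. Since $h$ is one-to-one on $\partial D$ and
$f(\partial D)=\partial P$, $h$ is one-to-one on $D$.

\step{4}{Any two minimal disks spanning $\alpha$ give the same graph.}

Let $u$ and $\tilde u$ be the two functions given by Step 3. Both solve the
minimal surface equation and take values in $[b,a]$. Each point of
$\partial P\setminus\{o\}$ has just one $f$-preimage in the compact set $D$, so
at such a point $u$ tends to the height of $\alpha$, and likewise $\tilde u$.
The vector field
\[
X=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}
-\frac{\nabla\tilde u}{\sqrt{1+|\nabla\tilde u|^2}}
\]
has divergence zero and length at most $2$. By the strict convexity of
$\sqrt{1+|\cdot|^2}$, we have $X\cdot\nabla(u-\tilde u)>0$ wherever
$\nabla u\ne\nabla\tilde u$.

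For $\epsilon,\delta>0$, let $w=\max(u-\tilde u-\epsilon,0)$, and let $\eta(x)$
be $0$ for $|x-o|\le\delta$, $1$ for $|x-o|\ge2\delta$, and linear in $|x-o|$
in between. Then $\eta w$ is Lipschitz with compact support in $\Int(P)$, so
\[
\int_P\eta\,X\cdot\nabla w=-\int_P w\,X\cdot\nabla\eta
\le(a-b)\cdot\frac2\delta\cdot4\pi\delta^2 .
\]
The integrand on the left is nonnegative. Letting $\delta\to0$, we find that
$\nabla w=0$ almost everywhere. So $w$ is constant, and its boundary values
show that $w=0$. Letting $\epsilon\to0$ gives $u\le\tilde u$, and by symmetry
$u=\tilde u$. This completes the proof.
\end{proof}

\begin{remark}
The proof never had to exclude branch points on the open edges, but it shows
that there are none. Take $n\in U$, and let $z=s+\sqrt{-1}\,t$ be the strip
coordinate of Lemma~\ref{rado} for $\phi=n\cdot h$, translated so as to vanish
at a given point of $I_i$. Write
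$h=h(0)+\operatorname{Re}(\omega z^d)+O(|z|^{d+1})$ with
$\omega\in\C^3\setminus\{0\}$. Conformality gives $\omega\cdot\omega=0$, so
$\operatorname{Re}\omega$ is nonzero, and it is parallel to $\tau_i$. Hence
$\operatorname{Re}(n\cdot\omega)\ne0$. If $d\ge2$, the leading term
$d\operatorname{Re}((n\cdot\omega)z^{d-1})$ of $\phi_s$ would change sign in the
strip near $0$, contrary to $\phi_s>0$. So $d=1$, and $h$ is an immersion on
all of $D$ except possibly at the $m$ corners.
\end{remark}

\end{document}
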